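\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\hcA{\hat{\mathcal{A}}}
\def\hcF{\hat{\mathcal{F}}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\fp{\mathfrak{p}}
\def\fg{\mathfrak{g}}
\def\ad{\mathrm{ad}}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Normal forms in any dimension]{Normal forms of dispersive Poisson brackets with any number of independent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Miura equivalence classes of scalar dispersive Poisson brackets with non-degenerate hydrodynamic leading term, for any number $D$ of independent variables. Besides the constant brackets there is exactly one other family, which exists for $D\geq3$ and is built on the Moyal bracket. For any number of components we prove that every non-degenerate bracket is equivalent to an affine one, unique up to a linear transformation. We deduce complete lists of normal forms for generic leading terms and for the Lie--Poisson bracket of vector fields on the plane. In the scalar case we give closed formulas for all the numerical invariants.
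\end{abstract}
\maketitle

\section*{Introduction}

Consider fields $u$ with values in a ball $U$ centred at the origin of $V=\R^N$, depending on $D=n+1$ variables $x=(x^1,\dots,x^n)$ and $y$. A dispersive Poisson bracket is given by a Hamiltonian matrix operator
\[
P=P_1+P_2+P_3+\cdots .
\]
Here $P_d$ is a differential operator whose coefficients are smooth in $u$ and polynomial in its derivatives, and each term of $P_d$ contains $d$ derivatives in total. We omit the usual parameter $\epsilon$, which only records this degree. Two brackets are \emph{Miura equivalent} if they are related by a substitution $u\mapsto u+\sum_{d\geq1}F_d$, with $F_d$ a differential polynomial of degree $d$.

The leading term $P_1$ is a Dubrovin--Novikov bracket \cite{dn83,dn84}. We always assume it to be non-degenerate, meaning that some linear combination of its $D$ metrics is invertible. After a linear change of the independent variables this combination is the coefficient of $\pa_y$. It is flat by \cite{dn83}, and we take $u$ to be its flat coordinates. It then defines a non-degenerate symmetric form $\la\,,\ra$ on $V$, which we use to identify $V$ with $V^*$, and
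\begin{equation}\label{leading}
P_1=\pa_y+(\text{terms without $y$-derivatives}).
\end{equation}
For $N=1$ a further linear change gives $P_1=\pa_y$, see \cite{ccs15}.

Carlet, Casati and Shadrin \cite{ccs17} proved that for $N=1$, $D=2$ the normal forms are the constant operators $\pa_y+\sum_{j\geq1}c_j\pa_x^{2j+1}$. To describe what happens for arbitrary $D$, let $\omega$ be a skew-symmetric $n\times n$ matrix, let $\lambda$ be a number, and consider the Moyal bracket
\[
[f_1,f_2]_{\omega,\lambda}=\sum_{j\geq0}\frac{\lambda^j}{(2j+1)!}
\Big(\sum_{a,b}\omega^{ab}\pa_{x^a}\pa_{\tilde x^b}\Big)^{2j+1}f_1(x)f_2(\tilde x)\Big|_{\tilde x=x}.
\]
Our main theorem is the following.

\begin{theorem}\label{scalar}
Let $N=1$ and let $D$ be arbitrary. The normal forms of the Poisson brackets with leading term $\pa_y$ are
\begin{align}
&\pa_y+c(\pa_{x^1},\dots,\pa_{x^n}),\tag{I}\\
&\pa_y+[u,\cdot\,]_{\omega,\lambda},\tag{II}
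\end{align}
where $c$ is an odd real power series without linear term, $\omega$ is a non-zero real skew-symmetric matrix, and $\lambda\in\R$.
\end{theorem}

\begin{remark}\label{steps}
As in \cite{ccs17}, a list of normal forms makes three assertions: (i) its members are Poisson; (ii) no two of them are Miura equivalent; (iii) every bracket under consideration is Miura equivalent to one of them.
\end{remark}

We deduce Theorem~\ref{scalar} from a result valid for all $N$ and $D$. The letters $k,l,m$ denote $n$-tuples of formal variables. A power series $\mu(k,l)$ with values in the bilinear maps $V\times V\to V$ defines a formal bidifferential operator by
\[
[ae^{k\cdot x},be^{l\cdot x}]_\mu=\mu(k,l)(a,b)\,e^{(k+l)\cdot x},\qquad a,b\in V.
\]
For a matrix power series $C(k)$ we write $C^\dagger(k)=C(-k)^t$, the transpose being taken with respect to $\la\,,\ra$. We call a pair $(\mu,C)$ with $\mu(0,0)=0$ and $C(0)=0$ \emph{admissible} if
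\begin{enumerate}
\item[(A1)] the form $\int\la[f_1,f_2]_\mu,f_3\ra$ is alternating, and $C^\dagger=-C$;
\item[(A2)] $[\,,]_\mu$ is a Lie bracket, and $C(\pa_x)$ is a derivation of it.
\end{enumerate}
Let $G$ be the group of real matrix power series $g(k)$ with $g(0)=1$ and $g^\dagger g=1$. It acts on admissible pairs by transport of structure along $g(\pa_x)$.

\begin{theorem}\label{affine}
For all $N$ and $D$, the assignment
\begin{equation}\label{affineform}
(\mu,C)\longmapsto \pa_y+C(\pa_x)+[u,\cdot\,]_\mu
\end{equation}
induces a bijection from the $G$-orbits of admissible pairs to the Miura equivalence classes of Poisson brackets satisfying \eqref{leading}.
\end{theorem}

The pairs can be classified under a mild condition on the leading term. Let $\pa_y+C_1(\pa_x)$ be the value of $P_1$ at $u\equiv0$, and let
\[
\Pi(k,t)=\det(t-C_1(k)).
\]
A \emph{Moyal block} is an operator $\pa_y+\xi(\pa_x)+[u,\cdot\,]_{\omega,\lambda}$, with $\xi$ a linear form and $\omega\neq0$, of one of two kinds. Either $\xi,\omega,\lambda$ are real and $V=\R$ with $\la a,b\ra=\pm ab$, or they are complex, $\xi$ is not real, and $V=\CC$ with $\la a,b\ra=2\,\mathrm{Re}(ab)$.

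\begin{theorem}\label{split}
Suppose that $\Pi$ is not divisible by the square of a complex linear form. Then $P$ is Miura equivalent to an orthogonal direct sum of Moyal blocks and of a constant operator $\pa_y+C'(\pa_x)$ on a subspace $V'$. The decomposition of $V$, the blocks, and the conjugacy class of $C'$ under the group $G$ of $V'$ form a complete set of invariants. If $\Pi$ has no linear factor, or if $D=2$, there are no Moyal blocks.
\end{theorem}

For generic $C_1$ we also normalise the constant part (Corollary~\ref{generic}). For $N=D=2$ we treat the leading terms with a Jordan block as well (Theorem~\ref{two}). In particular, the deformations of the Lie--Poisson bracket of vector fields on the plane depend, near a generic point, on exactly two constants. For the other leading terms with repeated linear factors we do not go beyond Theorem~\ref{affine}; Remark~\ref{frob} explains why an explicit list should not be expected in general.

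Let us relate these statements to earlier work. For $D=1$, Theorem~\ref{affine} is the triviality theorem of \cite{g02,dms05,dz01}. In degree one it is the linearity of hydrodynamic brackets in the flat coordinates of one metric \cite{dn84,m08}. Theorem~\ref{split} is a dispersive counterpart of Mokhov's reduction of nonsingular brackets to constant form \cite{m08}; see also the splitting lemma of \cite{fls15}. For $D\geq2$ the only classification to all orders that we know of is the one in \cite{ccs17}. The scalar Poisson cohomology was described for all $D$ in \cite{ccs15}, and Casati \cite{c26} recently found a closed formula for its dimensions. For $N=D=2$ he computed the second cohomology in degree three \cite{c18}. These cohomology groups describe infinitesimal deformations, most of which are obstructed.

The Lie algebras in our lists are known, and what is new is that they account for all brackets. Lemma~\ref{order} is a case of the classification of rank one Lie pseudoalgebras in \cite{bdk01}. Proposition~\ref{moyal} is a variant, for $\omega$ of any rank, of the uniqueness of the Moyal bracket \cite{a83,f90}. We prove both in the form we need. The family (c) of Theorem~\ref{two} is a twisted form of the looped cotangent Virasoro algebra of \cite{or07}.

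Section~\ref{sec:theta} fixes the formalism and Section~\ref{sec:coh} describes the cocycles. Theorems~\ref{affine} and~\ref{scalar} are proved in Sections~\ref{sec:aff} and~\ref{sec:scalar}. Section~\ref{sec:multi} deals with several components, and Section~\ref{sec:inv} computes the invariants of a scalar bracket from its coefficients.

\section{Theta formalism}\label{sec:theta}

We use the conventions of \cite[\S2]{ccs15}. Write $u^{a,(S,t)}=\pa_x^S\pa_y^tu^a$, and introduce odd variables $\theta_a^{(S,t)}$ in the same way. Let $\hcA$ be the algebra of differential polynomials in $u$ and $\theta$ with coefficients in $C^\infty(U)$, completed with respect to the number of derivatives. Let $\hcF$ be its quotient by total derivatives, with projection $\int$. We write $\hcF^p_d$ for the part of super degree $p$ (number of $\theta$'s) and degree $d$ (number of derivatives).

We also need the \emph{$y$-degree}, which counts only the derivatives in $y$. An element has \emph{bidegree} $(d,j)$ if it has degree $d$ and $y$-degree $j$. We order the bidegrees by increasing $d$ and, for equal $d$, by \emph{decreasing} $j$. Each bidegree has finitely many predecessors.

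The Schouten bracket
\[
[P,Q]=\int\Big(\frac{\delta P}{\delta\theta_a}\frac{\delta Q}{\delta u^a}+(-1)^p\frac{\delta P}{\delta u^a}\frac{\delta Q}{\delta\theta_a}\Big),\qquad P\in\hcF^p,
\]
adds bidegrees. Skew-adjoint operators are identified with elements of $\hcF^2$, and $P$ is Poisson if $[P,P]=0$. Miura transformations act as $e^{\ad_X}$ with $X\in\hcF^1_{\geq1}$.

Let $\eta_{ab}$ be the matrix of $\la\,,\ra$ and $\eta^{ab}$ its inverse. The operator $\pa_y$ corresponds to $\fp=\frac12\int\eta^{ab}\theta_a\pa_y\theta_b$, of bidegree $(1,1)$. The differential $\ad_\fp$ is induced by
\[
\Delta=\sum\eta^{ab}\theta_b^{(S,t+1)}\frac{\pa}{\pa u^{a,(S,t)}} .
\]

\section{Poisson cohomology}\label{sec:coh}

We need the cohomology of $\fp$ only, even when $P_1\neq\fp$. Let $\Theta$ be the real algebra generated by the $\theta_a^{(S,0)}$, and put
\[
\cB=\sum\eta_{ab}\,u^{a,(S,0)}\frac{\pa}{\pa\theta_b^{(S,0)}},
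\]
so that $\Delta\cB=\pa_y$ on $\Theta$. The next lemma extends to several components the computation of \cite{ccs15} and the splitting map of \cite{ccs17}.

\begin{lemma}\label{coh}
An $\ad_\fp$-cocycle of positive $y$-degree is a coboundary. The cocycles of $y$-degree zero in $\hcF^p$ are the elements $\int(a+\cB b)$ with $a\in\Theta^p$, $b\in\Theta^{p+1}$.
\end{lemma}

\begin{proof}
We work with homogeneous elements of $\cE=\hcA/\sum_i\pa_{x^i}\hcA$ and begin with two observations.

First, let $h=\sum\eta_{ab}u^{a,(S,t)}\pa/\pa\theta_b^{(S,t+1)}$. Then $\Delta h+h\Delta$ is the Euler field in the variables $u^{a,(S,t)}$, $\theta_a^{(S,t+1)}$, $t\geq0$. Let $\rho_s$ rescale these variables by $s\in[0,1]$, and put $K=\int_0^1\rho_sh\,ds/s$. Then
\[
1-\rho_0=\Delta K+K\Delta .
\]
All these operators commute with the $\pa_{x^i}$, the map $\rho_0$ projects onto $\Theta$, and $K$ lowers the $y$-degree by one. Hence a $\Delta$-closed element of $\cE$ is exact if its $y$-degree is positive, and is represented by an element of $\Theta$ otherwise.

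Second, $\pa_y$ is injective on $\cE$ in $y$-degree $j>0$. To see this, regard $w_t=\pa_y^tw$, for $w$ among the $u^a,\theta_a$, as independent fields depending on $x$. Their variational derivatives are defined on $\cE$ and satisfy
\[
\frac{\delta}{\delta w_{t+1}}\,\pa_y=\pa_y\frac{\delta}{\delta w_{t+1}}+\frac{\delta}{\delta w_t}.
\]
If $\pa_yf=0$, descending induction on $t$ gives $\delta f/\delta w_t=0$ for all $t$. Therefore $jf=\sum_{w,t}t\,w_t\,\delta f/\delta w_t=0$ in $\cE$.

Now let $f\in\cE$ represent a cocycle of $y$-degree $j$. Then $\Delta f=\pa_yb$ with $b$ of $y$-degree $j$. From $\pa_y\Delta b=0$ we get $\Delta b=0$. If $j>0$, then $b=\Delta b'$, and $f-\pa_yb'$ is closed, hence exact. If $j=0$, we may take $b\in\Theta$, and $f-\cB b$ is closed, hence represented by an element of $\Theta$. Conversely, $\Delta(a+\cB b)=\pa_yb$ for $a,b\in\Theta$.
\end{proof}

Modulo total derivatives, $b\in\Theta^{p+1}$ is an alternating $(p+1)$-linear form with constant coefficients on $V$-valued functions of $x$. Up to a non-zero factor, $\int\cB b$ is obtained by inserting $u$ in its first argument. Since $\Theta^1$ consists of total derivatives in positive degree, we obtain:

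\begin{corollary}\label{cocycles}
The cocycles of $y$-degree zero in $\hcF^1_{\geq1}$ are the linear vector fields $z(\pa_x)u$ with $z^\dagger=-z$, $z(0)=0$; their exponentials form the group $G$. Those in $\hcF^2_{\geq1}$ are the operators $C(\pa_x)+[u,\cdot\,]_\mu$, where $\mu$ and $C$ vanish at the origin and satisfy \textup{(A1)}.
\end{corollary}

\section{Reduction to affine form}\label{sec:aff}

We prove Theorem~\ref{affine} in three steps, parallel to those of Remark~\ref{steps}.

\subsection{}
The first step is the standard criterion for affine brackets.

\begin{lemma}\label{poisson}
Assume \textup{(A1)}. The operator \eqref{affineform} is Poisson if and only if \textup{(A2)} holds.
\end{lemma}

\begin{proof}
It suffices to test the Jacobi identity on the functionals $I_f=\int\la f,u\ra$, where $f(x,y)$ is an arbitrary test function. By (A1),
\[
\{I_{f_1},I_{f_2}\}=-I_{[f_1,f_2]_\mu}+\int\la f_1,(\pa_y+C)f_2\ra .
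\]
The part of the identity that is linear in $u$ is the Jacobi identity for $\mu$. The constant part says that the cyclic sum of $\int\la[f_1,f_2]_\mu,(\pa_y+C)f_3\ra$ vanishes. By (A1) this means that $\pa_y+C$ is a derivation, and $\pa_y$ always is one.
\end{proof}

\subsection{}
An element $g\in G$ defines the Miura transformation $u\mapsto g(\pa_x)u$, which acts on the operators \eqref{affineform} as $g$ acts on pairs. There are no other identifications.

\begin{proposition}
If two Poisson operators $P,\tilde P$ of the form \eqref{affineform} are Miura equivalent, they are related by an element of $G$.
\end{proposition}

\begin{proof}
Let $\tilde P=\Phi P$ with $\Phi=e^{\ad_X}$. Let $Z$ be the first non-zero component of $X$, of bidegree $(d,j)$. The part of degree $d+1$ of $\tilde P-P$ is $[X_d,P_1]$, and its component of $y$-degree $j+1$ is $[Z,\fp]$. But $\tilde P-P$ has $y$-degree zero, so $Z$ is a cocycle.

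If $j>0$, then $Z=[\fp,H]$ by Lemma~\ref{coh}, with $H\in\hcF^0$ of bidegree $(d-1,j-1)$. The Hamiltonian vector field $Y=[P,H]$ preserves $P$ and has first component $Z$. We replace $\Phi$ by $\Phi e^{-\ad_Y}$.

If $j=0$, then $e^{\ad_Z}\in G$ by Corollary~\ref{cocycles}. We replace $\Phi$ by $e^{-\ad_Z}\Phi$ and $\tilde P$ by $e^{-\ad_Z}\tilde P$.

In both cases the relation $\tilde P=\Phi P$ persists, and by the Baker--Campbell--Hausdorff formula the first component of $X$ moves to a later bidegree. On iterating, $\Phi$ tends to the identity. The product of the elements of $G$ applied to $\tilde P$ converges in $G$, and its limit sends the original $\tilde P$ to $P$.
\end{proof}

\subsection{}
It remains to reach the affine form.

\begin{proposition}
Every Poisson bracket satisfying \eqref{leading} is Miura equivalent to one of the form \eqref{affineform} with $(\mu,C)$ admissible.
\end{proposition}

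\begin{proof}
Write $P=\fp+Q$. Among the non-zero components of $Q$ of positive $y$-degree let $R$ be the first, and let $(d,j)$ be its bidegree. By \eqref{leading}, $d\geq2$. The components of $Q$ of degree less than $d$ have $y$-degree zero, and those of degree $d$ have $y$-degree at most $j$. Hence $[Q,Q]$ vanishes in bidegree $(d+1,j+1)$, and $[P,P]=0$ gives $[\fp,R]=0$.

By Lemma~\ref{coh}, $R=[X,\fp]$ with $X$ of bidegree $(d-1,j-1)$. The transformation $e^{-\ad_X}$ removes $R$. Its other effects are in bidegree $(d,j-1)$ and in degrees greater than $d$, all of which come later. Repeating this step gives a convergent product of Miura transformations, after which $Q$ has $y$-degree zero.

Now $[\fp,Q]$ and $[Q,Q]$ have different $y$-degrees, so both vanish. We conclude by Corollary~\ref{cocycles} and Lemma~\ref{poisson}.
\end{proof}

This proves Theorem~\ref{affine}.

\section{Proof of the main Theorem}\label{sec:scalar}

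\subsection{}
For $N=1$ a Lie bracket $\mu$ is a series $f(k,l)=-f(l,k)$ such that
\begin{equation}\label{J}
f(k,l)f(k+l,m)=f(k,m)f(k+m,l)+f(l,m)f(k,l+m).
\end{equation}
Condition (A1) requires $f$ to be \emph{cyclic}, that is, $f(k,l)=f(l,-k-l)$. An antisymmetric cyclic series has order at least two, since $\xi(k-l)$ is not cyclic for a linear form $\xi\neq0$.

For a series $z$ with $z(0)=0$ put
\[
\delta z(k,l)=z(k)+z(l)-z(k+l).
\]
The substitution $f\mapsto fe^{\delta z}$ preserves \eqref{J}. For odd $z$ it also preserves cyclicity, and it is the action of $G$.

Write $\omega(k,l)=\sum\omega^{ab}k_al_b$. The Moyal bracket has the cyclic symbol
\[
M_{\omega,\lambda}=\frac{\sinh(\hbar\omega)}{\hbar}=\omega+\frac\lambda6\,\omega^3+\cdots,\qquad\hbar^2=\lambda .
\]
It satisfies \eqref{J}: for $\hbar\neq0$ it is proportional to the commutator of the associative product with symbol $e^{\hbar\omega}$, and the case $\hbar=0$ is a limit.

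\begin{proposition}\label{moyal}
Over $\R$ or $\CC$, every non-zero antisymmetric cyclic solution of \eqref{J} equals $M_{\omega,\lambda}e^{\delta z}$ with $z$ odd and $\omega\neq0$. The pair $(\omega,\lambda)$ is unique.
\end{proposition}

The proof is given in \S\ref{tech}. Granting it, we finish as follows.

\begin{proof}[Proof of Theorem~\ref{scalar}]
By Theorem~\ref{affine} we must classify the admissible pairs $(f,c)$ in which the odd series $c$ has no linear term. If $f=0$, then $c$ is arbitrary and $G$ acts trivially on it. This gives (I). If $f\neq0$, the derivation condition reads $f\,\delta c=0$. So $c$ is linear, and therefore zero. Proposition~\ref{moyal} then gives (II).
\end{proof}

\subsection{}\label{tech}
We need two lemmas. For $n=1$ the first one implies the main technical lemma of \cite{ccs17}.

\begin{lemma}\label{order}
The lowest homogeneous term of a non-zero antisymmetric solution of \eqref{J} is either $\xi(k-l)$, with $\xi$ linear, or a skew-symmetric bilinear form $\omega(k,l)$.
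\end{lemma}

\begin{proof}
The lowest term is itself a solution, so we may assume $f$ homogeneous of degree $d$. Let $r$ be its degree in $k$, and let $\bar f$ be the sum of its terms of degree $r$ in $k$. Suppose $r\geq2$. The last product in \eqref{J} has degree $r<2r-1$ in $k$. Among the terms of degree $2r-1$ in $k$, those involving the next component of $f$ cancel, and we are left with
\[
\bar f(k,l)\,(l\cdot\pa_k)\bar f(k,m)=\bar f(k,m)\,(m\cdot\pa_k)\bar f(k,l).
\]
The two sides are non-zero and homogeneous in $l$, of degrees $d-r+1$ and $d-r$. This is absurd. So $f$ has degree at most one in $k$, and by antisymmetry also in $l$.
\end{proof}

The linearisation of \eqref{J} at $f=\omega$ is
\begin{multline}\label{L}
\omega(k,l)h(k+l,m)-h(k,m)\omega(k+m,l)-h(l,m)\omega(k,l+m)\\
=\omega(k,m)\big(h(k+m,l)-h(k,l)\big)+\omega(l,m)\big(h(k,l+m)-h(k,l)\big).
\end{multline}

\begin{lemma}\label{linear}
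Let $\omega\neq0$, and let $h$ be an antisymmetric cyclic solution of \eqref{L}, homogeneous of degree $d\geq3$. Then $h=\omega\,\delta z+\gamma\omega^3$, where $z$ is odd and homogeneous of degree $d-2$, and the constant $\gamma$ is zero unless $d=6$.
\end{lemma}

\begin{proof}
We work over $\CC$; the real case follows by taking real parts. Cyclicity is used only in the last step.

Let $h_i(k,m)$ be the part of $h(k,m)$ of degree $i$ in $m$. The terms of degree $0$ and $1$ in $m$ of \eqref{L} show in turn that $h_0$ and $h_1$ are additive in $k$. Their degrees in $k$ are at least two, so both vanish. For $d=3$ antisymmetry then gives $h=0$, so let $d\geq4$. The terms of degree $2$ in $m$ give
\begin{equation}\label{Dm}
\cD_mh=\omega(k,l)\big(h_2(k+l,m)-h_2(k,m)-h_2(l,m)\big),
\end{equation}
where
\[
\cD_m=\omega(k,m)\,m\cdot\pa_k+\omega(l,m)\,m\cdot\pa_l .
\]
Note that $\cD_m$ annihilates $\omega(k,l)$.

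\emph{Step 1: $\omega$ divides $h$.} Fix $k\notin\ker\omega$ and let $k^\perp=\{l:\omega(k,l)=0\}$. We claim that $h(k,\cdot)$ vanishes on $k^\perp$.

If $\omega$ has rank at least four, its restriction to $k^\perp$ is non-zero. For $l,m\in k^\perp$, equation \eqref{Dm} reads $\omega(l,m)(m\cdot\pa_l)h=0$. So $h(k,\cdot)$ is constant on $k^\perp$, equal to $h(k,0)=0$.

If $\omega$ has rank two, then $k^\perp=\CC k+\ker\omega$. For fixed $s\in\CC$ and $w\in\ker\omega$, equation \eqref{Dm} shows that the polynomial $k\mapsto h(k,sk+w)$ is annihilated by $\omega(k,m)\,m\cdot\pa_k$ for all $m$. So it is constant, equal to $h(0,w)=0$.

The quadratic form $\omega(k,l)$ on $\CC^{2n}$ has rank at least four and is therefore irreducible. Since $h$ vanishes on a dense subset of its zero set, $\omega$ divides $h$.

\emph{Step 2: normalisation.} Write $h=\omega\phi$ and set $z(k)=\phi(k,k)/(2-2^{d-2})$. Then $\phi'=\phi-\delta z$ vanishes for $l=k$. The polynomial $h'=\omega\phi'$ is again an antisymmetric solution of \eqref{L}, because $\omega e^{s\delta z}$ solves \eqref{J} for every $s$. Divide \eqref{Dm} for $h'$ by $\omega$ and put $l=k$. As $\cD_m$ is tangent to the diagonal, we get $0=(2^{d-2}-2)h'_2(k,m)$. Hence $\cD_mh'=0$ for all $m$.

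\emph{Step 3: $h'$ is a multiple of $\omega^3$.} Consider a point with $\omega(k,l)\neq0$. The form $\omega(l,\cdot)$ is non-zero on $k^\perp$, so $\cD_mh'=0$ implies $(m\cdot\pa_l)h'=0$ for all $m\in k^\perp$. Thus $(m\cdot\pa_l)h'=\alpha\,\omega(k,m)$ for some number $\alpha$ and all $m$. Likewise $(m\cdot\pa_k)h'=\beta\,\omega(m,l)$. Now $\cD_mh'=0$ gives $\alpha=\beta$, that is, $\nabla h'=\alpha\nabla\omega$. Euler's identity gives $2\alpha\omega=d\cdot h'$, so $h'^2/\omega^d$ is constant.

It follows that $h'=0$ or $h'=\gamma\omega^j$ with $d=2j$, and antisymmetry makes $j$ odd. For $j\geq5$ the terms of degree three in $m$ of \eqref{L} read
\[
0=\gamma\tbinom j2\,\omega(k,l)^{j-2}\,\omega(k,m)\,\omega(l,m)\,\omega(k+l,m),
\]
so $\gamma=0$.

\emph{Step 4: $z$ is odd.} Since $h$ and $\omega$ are cyclic, so is $\delta z$. This means $z(k)+z(-k)=z(k+l)+z(-k-l)$, and we put $k=0$.
\end{proof}

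\begin{proof}[Proof of Proposition~\ref{moyal}]
By Lemma~\ref{order} the lowest term of $f$ is a form $\omega\neq0$. Suppose that $f-M_{\omega,\lambda}$ has order at least $d\geq3$, and let $h$ be its part of degree $d$. Comparing \eqref{J} for $f$ and for $M_{\omega,\lambda}$ in degree $d+2$ shows that $h$ solves \eqref{L}. So $h=\omega\,\delta z+\gamma\omega^3$ as in Lemma~\ref{linear}. Replacing $f$ by $fe^{-\delta z}$ and $\lambda$ by $\lambda+6\gamma$ makes the difference of order at least $d+1$. The process converges, and $\lambda$ changes only at $d=6$.

For uniqueness, suppose $M_{\omega,\lambda}e^{\delta z}=M_{\omega',\lambda'}$. The lowest terms give $\omega=\omega'$. Dividing by $\omega$ and putting $l=k$ gives $z(2k)=2z(k)$. So $z$ is linear, $\delta z=0$ and $\lambda=\lambda'$.
\end{proof}

\section{Brackets with several components}\label{sec:multi}

Throughout this section $m=-k-l$, unless it appears as the third variable of \eqref{J}. For a pair $(\mu,C)$ put $T(a,b,c)=\la\mu(k,l)(a,b),c\ra$. Condition (A1) makes $T$ alternating under permutations of the pairs $(k,a),(l,b),(m,c)$. The derivation condition becomes
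\begin{equation}\label{der}
T(C(k)a,b,c)+T(a,C(l)b,c)+T(a,b,C(m)c)=0 .
\end{equation}

\subsection{}
A \emph{linear eigenvalue} of $C$ is a complex linear form $\xi$ with $\det(\xi(k)-C(k))=0$. The lowest homogeneous part of $\det(t-C(k))$ is $\Pi$. So a linear eigenvalue of multiplicity $r$ gives a factor $(t-\xi(k))^r$ of $\Pi$. As there is no non-zero $\omega$ for $n=1$, Theorem~\ref{split} follows from Theorem~\ref{affine} and the next statement.

\begin{proposition}\label{splitpairs}
Let $(\mu,C)$ be an admissible pair whose linear eigenvalues are all simple. Then its $G$-orbit contains an orthogonal direct sum of a pair $(0,C')$ and of Moyal blocks. The decomposition of $V$ and the blocks are unique, and $C'$ is unique up to the group $G$ of $V'$.
\end{proposition}

\begin{proof}
\emph{Step 1: only linear eigenvalues interact.} Let $\Omega$ be an algebraic closure of the fraction field of $\CC[[k,l]]$. The derivations $\pa_{k_i},\pa_{l_i}$ extend uniquely to commuting derivations of $\Omega$, whose common kernel is $\CC$.

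By \eqref{der}, $T$ vanishes on a triple of generalised eigenspaces of $C(k)$, $C(l)$, $C(m)$ unless the eigenvalues satisfy $\alpha+\beta+\gamma=0$. Assume this relation. A derivation that kills the coefficients of a monic polynomial kills its roots, so
\[
\pa_{l_i}\alpha=0,\qquad\pa_{k_i}\beta=0,\qquad(\pa_{k_i}-\pa_{l_i})\gamma=0 .
\]
Hence $\pa_{k_i}\alpha=\pa_{l_i}\beta$. This element is killed by all the derivations, so it is a number $\xi_i$. The differences $\alpha-\xi(k)$ and $\beta-\xi(l)$ are then constants, and they vanish because $C(0)=0$. Thus $(\alpha,\beta,\gamma)=(\xi(k),\xi(l),\xi(m))$.

\emph{Step 2: the form of $T$.} For each linear eigenvalue $\xi$ choose an eigenvector $v_\xi(k)$ with coprime entries in the factorial ring $\CC[[k]]$. Since $C^\dagger=-C$, the covector $w_\xi(k)=\la v_\xi(-k),\cdot\,\ra$ is a left eigenvector for the same eigenvalue. It kills the other generalised eigenspaces. The even series $q_\xi(k)=w_\xi(k)v_\xi(k)$ is non-zero, as $\xi$ is simple. By Step~1,
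\[
T=\sum_\xi\phi_\xi(k,l)\;w_\xi(k)\otimes w_\xi(l)\otimes w_\xi(m),
\]
where $\phi_\xi$ is an antisymmetric cyclic quotient of power series.

In fact $\phi_\xi$ is a power series. Evaluating $T$ on $v_\xi(l)$ and $v_\xi(m)$ shows that $\phi_\xi\,q_\xi(l)q_\xi(m)\,w_\xi(k)$ has entries in $\CC[[k,l]]$. Prime elements of $\CC[[k]]$ stay prime in $\CC[[k,l]]$, so the entries of $w_\xi(k)$ stay coprime. The denominator of $\phi_\xi$ therefore divides $q_\xi(l)q_\xi(m)$. By symmetry it also divides $q_\xi(k)q_\xi(m)$ and $q_\xi(k)q_\xi(l)$. Any two of $k,l,m$ are independent variables, so $q_\xi(k),q_\xi(l),q_\xi(m)$ are pairwise coprime. Hence the denominator is a unit.

\emph{Step 3: the blocks.} Let $\Xi$ be the set of $\xi$ with $\phi_\xi\neq0$; it is stable under complex conjugation. For $\xi\in\Xi$ we have
\[
\mu(k,l)\big(v_\xi(k),v_\xi(l)\big)=f_\xi(k,l)\,v_\xi(k+l),\qquad f_\xi=\phi_\xi\,q_\xi(k)q_\xi(l),
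\]
so $f_\xi$ solves \eqref{J}. Its order is at most two by Lemma~\ref{order}, whereas the order of $\phi_\xi$ is at least two. Therefore $q_\xi(0)\neq0$.

In particular the spectral projector $v_\xi w_\xi/q_\xi$ is a power series. If $\xi$ is real, so is this projector, and we may take $v_\xi$ real. For the other $\xi$ we keep $v_{\bar\xi}=\overline{v_\xi}$ throughout. Rescaling $v_\xi$ by an even unit, we make $q_\xi$ a constant $\varepsilon_\xi$, equal to $\pm1$ for real $\xi$ and to $1$ otherwise. Then $f_\xi=\phi_\xi$ is cyclic. By Proposition~\ref{moyal}, a further rescaling by $e^{z}$, with $z$ odd, makes it a Moyal symbol without changing $q_\xi$.

\emph{Step 4: making the eigenvectors constant.} Define the real matrix series
\[
\pi(k)=1-\sum_{\xi\in\Xi}\varepsilon_\xi v_\xi(k)w_\xi(k),\qquad
g_0(k)=\pi(k)\pi(0)+\sum_{\xi\in\Xi}\varepsilon_\xi v_\xi(k)w_\xi(0).
\]
The first is a self-adjoint projector. We have $g_0(0)=1$, and
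\[
g_0^\dagger g_0=\pi(0)\pi(k)\pi(0)+1-\pi(0)
\]
fixes each $v_\xi(0)$. Hence $g=g_0(g_0^\dagger g_0)^{-1/2}$ lies in $G$ and sends $v_\xi(0)$ to $v_\xi(k)$. After applying $g^{-1}$, the vectors $v_\xi$, $\xi\in\Xi$, are constant. Their orthogonal complement $V'$ is preserved by $C$, and $T$ vanishes when one argument lies in $V'$. This is the required direct sum.

\emph{Step 5: uniqueness.} Let $g\in G$ relate two such sums. They have the same set $\Xi$, and $g$ maps the corresponding eigenlines to each other. These lines are constant and $g(0)=1$, so they coincide. Thus $g$ acts on each of them by $e^z$ with $z$ odd, and it preserves $V'$. The blocks agree by Proposition~\ref{moyal}.
\end{proof}

\begin{remark}\label{frob}
The hypothesis of Theorem~\ref{split} cannot be dropped. Take $P_1=\pa_y$ with $N\geq2$, $D\geq3$, and fix $\omega\neq0$. Every commutative associative product on $V$ for which $\la\,,\ra$ is invariant gives an admissible pair $\mu(k,l)(a,b)=\omega(k,l)\,ab$, $C=0$. Different products are inequivalent, because $G$ fixes the lowest term of $\mu$. A list for all leading terms would thus contain a list of all commutative Frobenius algebras.
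\end{remark}

\subsection{}
We now normalise the constant part. Let $\fg_d$ be the space of real matrices $z(k)$, homogeneous of degree $d$, with $z^\dagger=-z$. For $d\geq2$ fix a complement $\cN_d$ in $\fg_d$ to the space of commutators $[C_1,\fg_{d-1}]$.

\begin{corollary}\label{generic}
Assume one of the following:
\begin{enumerate}
\item[(a)] $D=2$ and $\Pi$ has no repeated factor;
\item[(b)] $D\geq3$, $N\geq2$, and the critical set of $\Pi$ in $\CC^D$ has dimension at most $D-3$.
\end{enumerate}
Then the normal forms of the brackets with the given $C_1$ are the constant operators
\[
\pa_y+C_1(\pa_x)+\sum_{d\geq2}C_d(\pa_x),\qquad C_d\in\cN_d .
\]
\end{corollary}

Both conditions hold for generic $C_1$. For (b) this follows from Bertini's theorem, since the symmetric matrices of corank at least two have codimension three. In case (a), with $C_1=kA$, the map $\ad_A$ is semisimple and exchanges symmetric and skew-symmetric matrices. One can therefore take $\cN_d=k^d\,\R[A]$ for odd $d$ and $\cN_d=0$ for even $d$, which gives $N$ invariants in each odd degree $d\geq3$.

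\begin{proof}
In case (b) the polynomial $\Pi$ is irreducible, since the common zeros of two factors would form a critical set of dimension at least $D-2$. So in both cases $\mu=0$ by Theorem~\ref{split}. Conjugating successively by $e^z$ with $z\in\fg_{d-1}$ puts $C_d$ in $\cN_d$.

We claim that every non-zero $z\in\fg_d$ commuting with $C_1$ is the lowest term of a skew-adjoint series $\hat z$ commuting with $C$. In case (a), $z=k^ds(A)$ with $s$ a polynomial and $d$ odd, and we take $\hat z=k^ds(C(k)/k)$. In case (b) the ring $S=\CC[k,t]/(\Pi)$ is normal by Serre's criterion. The commutant of $C_1$ over $\CC(k)$ is $\CC(k)[C_1]$, the fraction field of $S$. By Cayley--Hamilton $z$ is integral over $\CC[k]$. Hence $z=s(k,C_1)$ for a unique polynomial $s(k,t)$ of degree less than $N$ in $t$. By uniqueness $s$ is real and homogeneous of degree $d$. Then $z^\dagger=(-1)^dz$, so $d$ is odd, and we take $\hat z=s(k,C)$.

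Suppose now that $C$ and $\tilde C=gCg^{-1}$ are both in the list, with $g=1+z+\cdots$ and $z\in\fg_d$. Then $[z,C_1]=\tilde C_{d+1}-C_{d+1}$ lies in $\cN_{d+1}$, so it vanishes. We may therefore replace $g$ by $ge^{-\hat z}$. Iterating makes $g-1$ of arbitrarily high order, so $\tilde C=C$.
\end{proof}

\subsection{}
Let $N=D=2$, and suppose that the two metrics are not proportional at $u=0$. If Corollary~\ref{generic} does not apply, $C_1/k$ is a Jordan block. A linear change of the independent variables makes it nilpotent, and its kernel is then an isotropic line. Reversing $x$ if necessary, we find a basis $e,e'$ of isotropic vectors such that
\[
\la e,e'\ra=1,\qquad C_1=kE,\qquad Ee=e',\quad Ee'=0 .
\]
Define $E'$ by $E'e'=e$, $E'e=0$. For antisymmetric series $f$ and $F$, with $F$ cyclic, let $\mu_{f,F}$ be the skew-symmetric bracket with
\[
\mu(k,l)(e,e)=f(k,l)\,e+F(k,l)\,e',\qquad\mu(k,l)(e,e')=f(m,k)\,e',
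\]
and $\mu(k,l)(e',e')=0$. These are exactly the brackets satisfying (A1) for which $T$ vanishes when two arguments equal $e'$. Finally put $\nu=(k-l)(l-m)(m-k)$.

\begin{theorem}\label{two}
The brackets with $C_1=kE$ have the normal forms \eqref{affineform} given by the following pairs:
\begin{enumerate}
\item[(a)] $\mu=0$ and $C=a(k)+kE+b(k)E'$, where $a,b$ are odd series without linear term;
\item[(b)] $\mu=\mu_{0,F}$ and $C=kE$, where $F\neq0$ is taken up to multiplication by $e^{\delta z}$, $z$ odd;
\item[(c)] $\mu=\mu_{\beta(k-l),\,\gamma\nu}$ and $C=(k+ck^3)E$, where $\beta,\gamma,c\in\R$ and $\beta\neq0$.
\end{enumerate}
\end{theorem}

In (a) and (b) the leading term is constant. In (c) it is determined by $\beta$, and it is the Lie--Poisson bracket of vector fields on the plane written in flat coordinates \cite{m08,fls15}. Its deformations are thus classified by $(\gamma,c)$.

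\begin{proof}
Put $a=\frac12\operatorname{tr}C$ and $b=-\det(C-a)/k$. These are odd series without linear term, invariant under $G$. In the basis $e$, $(C-a)e/k$ the matrix $C$ takes the form in (a). So $C$ is conjugate to that form by a series $g_0$ with $g_0(0)=1$. Both matrices are skew-adjoint, so $g_0^\dagger g_0$ commutes with $C$. We may therefore replace $g_0$ by $g_0(g_0^\dagger g_0)^{-1/2}\in G$.

If $(a,b)\neq(0,0)$, there is no repeated linear eigenvalue, and $\mu=0$ by Proposition~\ref{splitpairs}. It remains to treat $C=kE$ with $\mu\neq0$.

Equation \eqref{der} on $(e,e',e')$ gives $T(e',e',e')=0$. Let $\Gamma_i$ be the value of $T$ with $e$ in the $i$-th place and $e'$ in the other two. On the triples containing $e'$ once, \eqref{der} says that any two of $\Gamma_1/k$, $\Gamma_2/l$, $\Gamma_3/m$ have sum zero. So all three vanish, and $\mu=\mu_{f,F}$. The vector $e'$ generates an abelian ideal, and $f$ solves \eqref{J}.

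If $f=0$, then (A2) holds for every $F$. The elements of $G$ commuting with $E$ are $e^z(1+sE)$ with $z,s$ odd, and they multiply $F$ by $e^{-\delta z}$. This gives (b).

Let $f\neq0$. By Lemma~\ref{order}, $f=\beta(k-l)+\cdots$ with $\beta\neq0$. Putting $m=0$ in \eqref{J} shows that $f(k,0)$ is additive. Thus $f(k,l)=\beta k+l\,r(k)+O(l^2)$, where $r(0)=-\beta$ and, by antisymmetry, $r'(0)=0$. For any $z=O(k^2)$ the change of basis $e\mapsto e^{z(k)}e$, $e'\mapsto e^{-z(-k)}e'$ lies in $G$. It replaces $f$ by $fe^{\delta z}$, hence $r$ by $r-\beta kz'$, so we can arrange $r=-\beta$. The terms of \eqref{J} linear in $m$ then read $(k\pa_k+l\pa_l)f=f$. Therefore $f=\beta(k-l)$, while $C$ has become $\kappa(k)E$ with $\kappa=k+\cdots$ odd.

For such a pair, the remaining conditions in (A2) are
\[
\kappa(k)(l-m)+\kappa(l)(m-k)+\kappa(m)(k-l)=0
\]
and the vanishing of the $e'$-component of the Jacobi identity on $(e,e,e)$. They say that $\kappa$ is a $2$-cocycle and $F$ a $3$-cocycle in the reduced complex of the Virasoro conformal algebra with trivial coefficients. The $q$-cochains of this graded complex are the antisymmetric polynomials on $k_1+\dots+k_q=0$, with the Chevalley--Eilenberg differential of the bracket $k-l$. By \cite[Theorem 7.1]{bkv99}, its $H^2$ and $H^3$ are one-dimensional.

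The $2$-coboundaries are the multiples of $k$, and $k^3$ is a cocycle. Hence $\kappa=k+ck^3$. The cochain $\nu$ is closed, since an antisymmetric polynomial of degree four in four variables is zero. It is not exact, since $3$-coboundaries are even. So it spans $H^3$. The element $1+sE\in G$, with $s$ odd, fixes $f$ and $C$ and changes $F$ by $\pm\beta$ times the coboundary of $s$. We can thus reach (c), and all pairs in (c) are admissible.

Finally, let $g\in G$ relate two pairs in (c). It fixes $\beta$ and preserves the kernel of $C$, which is the line of $e'$. So it is a product of a diagonal element as above, now with $z=O(k)$, and of some $1+sE$. Since it fixes $f$, the series $z$ is linear, and the diagonal factor is the scalar $e^{z}$, which acts trivially. Hence $c$ and the class of $F$ are unchanged. The three families are distinguished by $\mu$ being zero, of order at least three, or of order one.
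\end{proof}

\section{The numerical invariants of a scalar bracket}\label{sec:inv}

For $D=2$ the invariants $c_1$ and $c_2$ were computed in \cite{ccs17} by constructing the normalising transformation order by order. All the invariants can be found without it.

Let $N=1$ and $P_1=\pa_y$, and fix a constant $u_0\in U$. At $u\equiv u_0$ the operator $P$ has constant coefficients; let $\tau+\sigma(k,\tau)$ be its symbol, where $\tau$ stands for $\pa_y$. Let $Q=Q_2+Q_3+\cdots$ be the part of $P$ of $y$-degree zero, and define $F$ by
\[
\frac{d}{ds}\Big|_{s=0}Q\big(u_0+se^{-(k+l)\cdot x}\big)\,e^{k\cdot x}=F(k,l)\,e^{-l\cdot x}.
\]

\begin{proposition}
The bracket $P$ is of type \textup{(I)} if and only if $Q_2=0$, and then
\begin{equation}\label{cformula}
c(k)=\sum_{j\geq1}\frac{(-1)^{j-1}}{j!}\;\pa_\tau^{\,j-1}\big(\sigma(k,\tau)^j\big)\Big|_{\tau=0}.
\end{equation}
Otherwise $\omega$ is determined by $Q_2=\sum\omega^{ab}u_{x^a}\pa_{x^b}$, and $\lambda$ by
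\[
\frac\lambda6\,\omega(k,l)^2=\psi(k,l)+\frac1{14}\big(\psi(k,k)+\psi(l,l)-\psi(k+l,k+l)\big),
\]
where $\psi$ is the part of degree four of $\log(F/\omega)$.
\end{proposition}

\begin{proof}
A Miura transformation fixes the constant fields and replaces $P$ by $LPL^\dagger$, where $L$ is its linearisation. Restricting to functions independent of $y$ shows that $Q$ transforms by the same rule. In particular its lowest term $Q_2$ is invariant, and can be read off the normal form.

At $u\equiv u_0$ the operator $L$ has a symbol $\ell(k,\tau)$ with $\ell(0,0)=1$. The symbol of $P$ is multiplied by the unit $\ell(k,\tau)\ell(-k,-\tau)$. So the root $\tau(k)$ of $\tau+\sigma(k,\tau)=0$ with $\tau(0)=0$ is invariant. For the normal form (I) it equals $-c(k)$, and \eqref{cformula} is the Lagrange inversion formula.

In type (II), $Q$ vanishes at $u\equiv u_0$. Its first variation therefore transforms by $F\mapsto Fe^{\delta z}$ with $z(k)=\log\ell(-k,0)$. For the normal form $F=M_{\omega,\lambda}$. In general, then, $\psi=\lambda\omega^2/6+\delta z_4$ with $z_4$ homogeneous of degree four. Putting $l=k$ gives $\psi(k,k)=-14z_4(k)$, and the formula for $\lambda$ follows.
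\end{proof}

\begin{example}
Let $D=2$ and $\sigma=\sum A_{st}k^s\tau^t$; only odd $s+t\geq3$ occur, by skew-adjointness. With $c=\sum c_jk^{2j+1}$, formula \eqref{cformula} gives
\begin{align*}
c_1&=A_{30},\qquad c_2=A_{50}-A_{30}A_{21},\\
c_3&=A_{70}-A_{50}A_{21}-A_{30}A_{41}+A_{30}A_{21}^2+A_{30}^2A_{12}.
\end{align*}
The first two agree with \cite{ccs17}. For the operator $\pa_y+\pa_x^3+\pa_x^2\pa_y$ studied there, solving $\tau+k^3+k^2\tau=0$ gives $c(k)=k^3/(1+k^2)$ directly.
\end{example}

\end{document}
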